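# Semisimplicity and the excluded middle: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lávička and Přenosil showed that a logic with a suitable inconsistency lemma is semisimple if and only if it has a law of the excluded middle, both for theories and for filters on arbitrary algebras. We give a short proof from the definitions. The passage from theories to filters previously required a deduction theorem and the theory of filter generation in protoalgebraic logics. Here it is done by writing down one filter, and two cardinality hypotheses become unnecessary. We also show that a third hypothesis is off by one for finite arities, and we prove the theorem with the sharp bound.

## 1. Introduction

### Known results

Raftery [7] introduced inconsistency lemmas and related their classical form to semisimplicity, for finitary logics with a global inconsistency lemma. The general equivalence between semisimplicity and the excluded middle is due to Lávička and Přenosil [6]. It has a syntactic part, about theories [6, Theorem 3.35], and a semantic part, about filters on all algebras [6, Theorem 3.43]. Both allow infinitary logics and local inconsistency lemmas.

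Lávička, Moraschini and Raftery [5, §7] later gave a lattice-theoretic proof for finitary protoalgebraic logics with a global inconsistency lemma. Local inconsistency lemmas are studied further in [4]. I know of no proof of the general theorem other than the one in [6].

Most of the work in [6] lies in the semantic part, which has four stages.

1. A deduction theorem, and with it protoalgebraicity, is derived from the classical inconsistency lemma (Fact 3.2, Propositions 3.20 and 3.21).
2. The description of generated filters in protoalgebraic logics [3, Proposition 6.12] is extended to infinitary logics, and then to inconsistent sets (Lemmas 3.39 and 3.40).
3. The inconsistency lemma and its dual are transferred to all algebras, by renaming variables and linking derivations with protoimplications (Proposition 3.42).
4. For compact logics, the arity of the logic is bounded and compactness is transferred (Fact 3.15, Proposition 3.41).

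The special case in [5] also relies on filter generation in protoalgebraic logics.

### What is new

We replace these four stages by one lifting lemma (Lemma 3) and its direct consequences. The proof uses no deduction theorem, no protoalgebraicity and no description of generated filters. Its only outside ingredient is Zorn's lemma.

The resulting Theorem 2 is also stronger than the original. In the notation of Section 2:

- It drops the hypothesis that $|\Psi_\alpha|\le |V|$ for all $\alpha$.
- It drops the hypothesis that the logic is $|V|^+$-ary, that is, that every consequence needs at most $|V|$ premises.
- It transfers the inconsistency lemma to all algebras, and shows that radicals commute with preimages, whether or not the logic is semisimple or protoalgebraic.

The syntactic part already has a short proof in [6]. We shorten it in Theorem 1 by arranging the implications in a cycle, which removes the separate derivation of the excluded middle from the dual inconsistency lemma.

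One correction to the statement is necessary. Theorem 3.43 of [6] assumes a $\kappa$-ary inconsistency lemma with $|I|<\kappa$ for every $I\in\Psi_1$. We assume $|I|+1<\kappa$. For infinite $\kappa$ these conditions are identical. For every finite $\kappa$ the printed statement is false, as Section 5 shows. Our bound is also the one required by Propositions 3.20 and 3.21 of [6], on which the original proof depends.

## 2. Definitions

We follow [6]. Fix a signature and an infinite set $V$ of variables, and let $\mathrm{Fm}$ be the algebra of formulas. A *valuation* in an algebra $A$ is a homomorphism $h\colon \mathrm{Fm}\to A$. A *substitution* is a valuation in $\mathrm{Fm}$.

A *logic* $L$ is given by its *theories*: a collection of subsets of $\mathrm{Fm}$ closed under arbitrary intersections and under preimages by substitutions. A set $F\subseteq A$ is a *filter* if $h^{-1}F$ is a theory for every valuation $h$ in $A$. Filters are closed under intersections and may be empty. The filters on $\mathrm{Fm}$ are exactly the theories.

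For $X,Y\subseteq A$, write $X\vdash Y$ if every filter containing $X$ contains $Y$. Call $X$ *consistent* if it lies in a proper filter. A *maximal* filter is a maximal proper filter (called *simple* in [6]). Let $\operatorname{rad}X$ be the intersection of the maximal filters containing $X$, which is $A$ if there are none. The logic $L$ is

- *coatomic on $A$* if every proper filter on $A$ lies in a maximal one;
- *semisimple on $A$* if $F=\operatorname{rad}F$ for every filter $F$ on $A$;
- *compact* if every inconsistent set of formulas has a finite inconsistent subset.

Fix a cardinal $\kappa$ with $2\le\kappa\le|V|^+$. A *tuple* is a sequence of ordinal length $\alpha$ with $0<\alpha<\kappa$. Where a set is expected, a tuple stands for its set of entries.

A *$\kappa$-ary family* $\Psi$ gives, for each such $\alpha$, a collection $\Psi_\alpha$ of sets of formulas $J(\bar p,\bar r)$. Here $\bar p$ has length $\alpha$, and the variables $\bar r$ are parameters. The family is *local* if there are no parameters, and *global* if in addition each $\Psi_\alpha$ has just one member. *Unary* means $\kappa=2$.

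The *negations* of a tuple $\bar a$ of length $\alpha$ in $A$ are the sets $J(\bar a,\bar c)\subseteq A$, where $J\in\Psi_\alpha$ and $\bar c$ is chosen in $A$. Each of the following principles, on $A$ and with respect to $\Psi$, includes the requirement

$$\bar a\cup N \text{ is inconsistent for every tuple }\bar a\text{ and every negation } N \text{ of } \bar a. \tag{E}$$

In addition they require the following, for all $X\subseteq A$, all tuples $\bar a$ and all $b\in A$. Here $N$ ranges over the negations of $\bar a$.

- **Inconsistency lemma (IL).** If $X\cup\bar a$ is inconsistent, then $X\vdash N$ for some $N$.
- **Simple IL.** The same, for maximal filters $X$ only.
- **Dual IL.** If $X\cup N$ is inconsistent for every $N$, then $X\vdash\bar a$.
- **Law of the excluded middle (LEM).** If $X\cup\bar a\vdash b$, and $X\cup N\vdash b$ for every $N$, then $X\vdash b$.

The *classical IL* is the IL together with the dual IL. In [6] the IL and its dual are written as biconditionals; in each case the converse direction is equivalent to (E). The *syntactic* version of a property is the property on $\mathrm{Fm}$. The *semantic* version is the property on every algebra.

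## 3. A single algebra

**Theorem 1.** *Suppose that, on an algebra $A$, the logic $L$ is coatomic and has the simple IL with respect to a $\kappa$-ary family $\Psi$, possibly with parameters. The following are equivalent on $A$:*

- (a) *$L$ is semisimple;*
- (b) *$L$ has the LEM with respect to $\Psi$;*
- (c) *$L$ has the dual IL with respect to $\Psi$;*
- (d) *$L$ has the LEM with respect to some unary family;*
- (e) *$L$ has the dual IL with respect to some unary family.*

*Whether or not these hold, for all $X\subseteq A$ and $b\in A$,*

$$b\in\operatorname{rad}X\iff X\cup N\text{ is inconsistent for every negation }N\text{ of }b. \tag{R}$$

*Proof.* By the simple IL and (E), a maximal filter contains either $\bar a$ or a negation of $\bar a$, and never both.

(a)⇒(b). Under the premises of the LEM, every maximal filter containing $X$ therefore contains $b$. By semisimplicity, $X\vdash b$.

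(b)⇒(c) and (d)⇒(e). Apply the LEM with $b$ any entry of $\bar a$.

(b)⇒(d) and (c)⇒(e). Take the family $\Psi_1$.

(e)⇒(a). Let $F$ be a filter and $b\notin F$. For the family in (e), some negation $N$ of $b$ makes $F\cup N$ consistent. Extend $F\cup N$ to a maximal filter. This filter omits $b$ by (E), so $b\notin\operatorname{rad}F$.

For (R), some maximal filter above $X$ omits $b$ if and only if some maximal filter above $X$ contains a negation $N$ of $b$. By coatomicity, this says that some $X\cup N$ is consistent. ∎

If $\Psi$ is local or global, the proof supplies a family of the same kind in (d) and (e). Taking $A=\mathrm{Fm}$ thus gives [6, Theorem 3.35], with or without parameters, and also its global version [6, Theorem 3.36]. The arguments for (b)⇒(c) and (e)⇒(a) are those of [6].

## 4. From theories to all algebras

**Theorem 2.** *Let $L$ have the IL on $\mathrm{Fm}$ with respect to a local $\kappa$-ary family $\Psi$, where $|I|+1<\kappa$ for every $I\in\Psi_1$. Suppose that $L$ is compact, or that $L$ is coatomic on every algebra. Then:*

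**(i)** *On every algebra, $L$ is coatomic and has the IL with respect to $\Psi$.*

**(ii)** *For every filter $F$ on an algebra $A$ and every valuation $h$ in $A$,*
$$h^{-1}(\operatorname{rad}F)=\operatorname{rad}(h^{-1}F).$$

**(iii)** *The following conditions are equivalent:*

1. *$L$ is semantically semisimple.*
2. *$L$ is syntactically semisimple.*
3. *$L$ has a unary local LEM on $\mathrm{Fm}$.*
4. *$L$ has a unary dual local IL on $\mathrm{Fm}$.*
5. *$L$ has a unary classical local IL on $\mathrm{Fm}$.*
6. *$L$ has the semantic $\kappa$-ary LEM with respect to $\Psi$.*
7. *$L$ has the semantic $\kappa$-ary dual IL with respect to $\Psi$.*
8. *$L$ has the semantic $\kappa$-ary classical IL with respect to $\Psi$.*

Part (iii) is the conclusion of [6, Theorem 3.43].

Assume the hypotheses of Theorem 2 throughout this section. Then $L$ is coatomic on $\mathrm{Fm}$; in the compact case, apply Zorn's lemma to the consistent sets of formulas. So (R) holds on $\mathrm{Fm}$. Enumerate each $I\in\Psi_1$ in a sequence of length $|I|$.

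The idea is already visible in Heyting algebras. To show that a filter $X$ is consistent with an element $a$, we need not describe the filter they generate. It is enough that the larger filter $\{b:\neg(a\wedge\neg b)\in X\}$ is proper.

**Lemma 3 (lifting consistency).** *Let $X$ be a filter on $A$ or, if $L$ is compact, the union of a nonempty chain of filters on $A$. Let $h$ be a valuation in $A$ and $\bar\varphi$ a tuple of formulas. If $h^{-1}X\cup\bar\varphi$ is consistent, then so is $X\cup h(\bar\varphi)$.*

*Proof.* Say that $X$ *refutes* a tuple if it contains a negation of that tuple. For every valuation $g$ in $A$ and every tuple of formulas $\bar\psi$,

$$g^{-1}X\cup\bar\psi\text{ is inconsistent}\iff X\text{ refutes }g(\bar\psi). \tag{1}$$

For a filter $X$ this is the IL for the theory $g^{-1}X$, because $g[J(\bar\psi)]=J(g(\bar\psi))$. For the union of a chain, the implication from right to left follows from (E) on $\mathrm{Fm}$. Conversely, compactness makes $g^{-1}F\cup\bar\psi$ inconsistent for some $F$ in the chain, and then $F$ already refutes $g(\bar\psi)$.

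Put $\bar a=h(\bar\varphi)$, and choose a maximal theory $M\supseteq h^{-1}X\cup\bar\varphi$. It suffices to find a filter $G\supseteq X\cup\bar a$ with $h^{-1}G\subseteq M$, since such a $G$ is proper. If $\kappa$ is finite, we can add the entries of $\bar a$ one at a time, keeping $M$ fixed and replacing $X$ by $G$ after each step. So we may assume that $\kappa$ is infinite or that $\bar a$ has length one. In either case the concatenation $(\bar a,I(b))$ has length less than $\kappa$ for each $I\in\Psi_1$. Define

$$G=\{\,b\in A: X\text{ refutes }(\bar a,I(b))\text{ for every }I\in\Psi_1\,\}.$$

Suppose that $g(\bar\psi)=\bar a$. By (1), $g(\chi)\in G$ if and only if $g^{-1}X\cup\bar\psi\cup I(\chi)$ is inconsistent for every $I\in\Psi_1$. By (R) on $\mathrm{Fm}$, this means that

$$g^{-1}G=\operatorname{rad}(g^{-1}X\cup\bar\psi). \tag{2}$$

Applying (2) to $h$ and $\bar\varphi$ gives $\bar a\subseteq G$ and $h^{-1}G\subseteq M$.

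Now let $k$ be any valuation in $A$. The set $k[V]\cup\bar a$ has at most $|V|$ elements, so some valuation $g$ maps $V$ onto it. Then $\bar a=g(\bar\psi)$ for some tuple $\bar\psi$, and $k=g\circ\sigma$ for some substitution $\sigma$. By (2), $g^{-1}G$ is a theory containing $g^{-1}X$. Hence $k^{-1}G=\sigma^{-1}(g^{-1}G)$ is a theory containing $k^{-1}X$. Since $k$ was arbitrary, $G$ is a filter containing $X$. ∎

*Proof of Theorem 2.* First, preimages of proper filters are proper. Indeed, suppose that $F$ is a filter on $A$ with $h^{-1}F=\mathrm{Fm}$. Take distinct variables $p,q$ and some $I\in\Psi_1$, which exists by the IL applied to $X=\mathrm{Fm}$. Given $b\in A$, choose a valuation $g$ with $g(p)=h(p)$ and $g(q)=b$. The theory $g^{-1}F$ contains the inconsistent set $\{p\}\cup I(p)$, so it contains $q$. Thus $b\in F$, and $F=A$.

It follows that, for every filter $F$, valuation $h$ and set $\Delta$ of fewer than $\kappa$ formulas,

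$$F\cup h[\Delta]\text{ is consistent}\iff h^{-1}F\cup\Delta\text{ is consistent}. \tag{3}$$

From left to right, take the preimage of a proper filter containing $F\cup h[\Delta]$. The converse is trivial if $\Delta$ is empty, and is Lemma 3 otherwise.

**(i)** Every tuple $\bar a$ in $A$ has the form $h(\bar\varphi)$. So (3) and (1) show, for every filter $F$, that $F\cup\bar a$ is inconsistent if and only if $F$ contains a negation of $\bar a$. Applied to the filter generated by an arbitrary set, this is the IL on $A$, including (E).

Coatomicity needs proof only when $L$ is compact. By Zorn's lemma, it suffices to show that the union $X$ of a nonempty chain of proper filters is consistent. This is clear if $X$ is empty. Otherwise choose $h$ with $h(p)\in X$. The set $h^{-1}X=h^{-1}X\cup\{p\}$ is the union of a chain of proper theories, so it is consistent by compactness. By Lemma 3, $X$ is consistent.

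**(ii)** By (i), formula (R) holds on $A$ as well as on $\mathrm{Fm}$. Using (3) for the middle step,

$$
\begin{aligned}
h(\varphi)\in\operatorname{rad}F
&\iff F\cup I(h(\varphi))\text{ is inconsistent for all }I\in\Psi_1\\
&\iff h^{-1}F\cup I(\varphi)\text{ is inconsistent for all }I\in\Psi_1\\
&\iff \varphi\in\operatorname{rad}(h^{-1}F).
\end{aligned}
$$

**(iii)** By (i), the IL holds and Theorem 1 applies on every algebra. So conditions 1, 6, 7 and 8 are equivalent. Likewise, on $\mathrm{Fm}$, conditions 2, 3, 4 and 5 are equivalent. Condition 1 trivially implies condition 2. If condition 2 holds, then (ii) gives $h^{-1}(\operatorname{rad}F)=h^{-1}F$ for every filter $F$ and valuation $h$. Every element of an algebra is a value of some valuation, so $\operatorname{rad}F=F$. ∎

**Sources of the ideas.** Formula (R) is the logical form of the usual description of the Jacobson radical; compare [2] and [6, §4.4]. The definition of $G$ imitates the deduction sets that [7] and [6, Proposition 3.20] build from a *classical* IL. Recognizing a filter by its preimages is a standard device in transfer theorems, for which see [1]. The new point is equation (2): with only the ordinary IL, this definition already yields a filter, because its preimages are radicals.

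The description of semisimple models in [6, Theorem 4.16] follows at once, again with no bound on $|\Psi_\alpha|$. The *semisimple companion* $L^*$ of $L$ is the logic whose theories are the intersections of sets $\sigma^{-1}M$, where $\sigma$ is a substitution and $M$ is a maximal theory of $L$.

**Corollary 4.** *Under the hypotheses of Theorem 2, the filters of $L^*$ on any algebra are exactly the filters $F$ of $L$ with $F=\operatorname{rad}F$.*

*Proof.* By (ii), $\sigma^{-1}M=\operatorname{rad}(\sigma^{-1}M)$. So the theories of $L^*$ are exactly the theories $T$ of $L$ with $T=\operatorname{rad}T$. Hence $F$ is a filter of $L^*$ if and only if it is a filter of $L$ and $h^{-1}F=\operatorname{rad}(h^{-1}F)$ for all $h$. By (ii), the last condition says that $F=\operatorname{rad}F$. ∎

## 5. The bound is sharp for every finite κ

This section is not used in the proofs above. It shows that, for finite $\kappa$, the bound $|I|+1<\kappa$ cannot be weakened to the bound $|I|<\kappa$ printed in [6].

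**Proposition 5.** *For each finite $\kappa=n+1\ge2$ there is a finitary, compact, semantically coatomic logic that has a global $\kappa$-ary IL on $\mathrm{Fm}$, with $\Psi_1=\{I\}$ and $|I|=n$, and that is syntactically but not semantically semisimple.*

*Proof.* Take $n$-ary symbols $t_1,\dots,t_n$ and a unary symbol $f$. Write $T(\bar p)=\{t_1(\bar p),\dots,t_n(\bar p)\}$ and $I(p)=T(p,\dots,p)$. Define two algebras.

- On $B=\{0,\dots,n\}$, let $t_1(\bar a),\dots,t_n(\bar a)$ list the elements of $B\setminus\bar a$, with repetitions if needed. Let $f(a)=a+1 \bmod (n+1)$.
- On $C=\{0,1\}$, let $t_j(\bar a)=0$ if all entries of $\bar a$ are $1$, and $t_j(\bar a)=1$ otherwise. Let $f$ be constantly $1$.

Consider the matrices $(B,B\setminus\{k\})$ for $k\in B$, and the matrix $(C,\{1\})$. Call $h^{-1}D$ a *basic set* if $h$ is a valuation in one of these matrices and $D$ is its designated subset. Let $L$ be the logic whose theories are the intersections of basic sets.

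For each $n$-tuple $\bar\varphi$, a basic set contains exactly one of the two sets $\bar\varphi$ and $T(\bar\varphi)$. Basic sets are therefore proper, and a set of formulas is consistent if and only if it lies in a basic set. Consequently

$$\Gamma\cup\bar\varphi\text{ is inconsistent}\iff\Gamma\vdash T(\bar\varphi),$$

$$\Gamma\cup T(\bar\varphi)\text{ is inconsistent}\iff\Gamma\vdash\bar\varphi.$$

Padding shorter tuples by repeating an entry gives a global $\kappa$-ary classical IL on $\mathrm{Fm}$, with $\Psi_1=\{I\}$.

A logic defined by finitely many finite matrices is finitary, by the standard application of Tychonoff's theorem to the spaces of valuations. So filters are closed under unions of nonempty chains. The rule $\{p\}\cup I(p)\vdash q$ provides a finite inconsistent subset of every algebra. Hence $L$ is compact and, by Zorn's lemma, coatomic on every algebra. By Theorem 1, $L$ is syntactically semisimple.

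Finally, consider the filters on $C$. The set $\{1\}$ is a filter by definition. The sets $B\setminus\{k\}$ have empty intersection, so $\varnothing$ is a theory and hence a filter on $C$.

The rule $I(p)\vdash f(p)$ holds in all the matrices. In $C$ its conclusion is always designated. In $B$, the inclusion $I(a)\subseteq B\setminus\{k\}$ forces $a=k$, and $f(k)\ne k$. Since $I(1)=\{0\}$ and $f(1)=1$ in $C$, this rule shows that $\{0\}$ is not a filter.

The filters on $C$ thus form the chain $\varnothing\subsetneq\{1\}\subsetneq C$. So $\operatorname{rad}\varnothing=\{1\}$, and $L$ is not semisimple on $C$. ∎

The substructural and modal applications in [6] are unaffected. Those logics have an $\omega$-ary local IL given by finite sets, so Theorem 2 applies with $\kappa=\omega$.
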